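\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{cond}{Condition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\pois}{\mathsf{Pois}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde X}

\title{Statistical and computational limits of empirical Bayes inference in sparse Poisson regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standing goal for sparse generalized linear models is a method that is both statistically optimal and efficiently computable. We study this goal in Poisson regression with independent Gaussian covariates, arbitrary exposures, and coefficients of arbitrary size. With $s$ active variables out of $p$ and mean counts $\mu_i$, we prove that estimation error $\rho$ is attainable if and only if $\sum_i \E\log\{1+\min(\rho^2\mu_i,p)\}$ is at least of order $s\log p$. The empirical Bayes posterior of Tang and Martin reaches this limit adaptively. When counts are large, it also selects variables at the optimal signal strength and satisfies a Bernstein--von Mises theorem, which can happen with a sample size of order $s$. A convex estimator succeeds under the same information condition with the cap $p$ lowered to 1. Some such loss is unavoidable: if the learning with errors problem is hard, then every polynomial-time estimator can be worse than the posterior by an arbitrarily large power of $p$, even when the sample size is an arbitrarily large power of $s$.
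\end{abstract}

\section{Introduction}

Sparse linear regression with a well-behaved design is well understood. With $n$ observations and $s$ active variables out of $p$, the optimal squared error is of order $n^{-1}s\log p$, and a convex program attains it. Much of the work on generalized linear models (GLMs) aims to establish the same picture. \citet{AG16} obtained minimax rates when the response variances are bounded above and below, and \citet{JG21} obtained posterior concentration rates. \citet{TM24} extended the data-centered priors of \citet{MMW17} to GLMs, in search of one method with both optimal theory and fast computation. They proved concentration, selection consistency and a Bernstein--von Mises theorem. \citet{LCM25} sharpened the selection theory under $s^3\log p=o(n)$. \citet{LL26} treat priors that do not use the responses and reach $s^2\log p=o(n)$ in logistic regression, assuming that the sparse eigenvalues of the Fisher information are all of order $n$.

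Poisson regression fits this picture poorly. An observation's information is proportional to its mean, and the means vary over orders of magnitude once the exposures are unequal or the coefficient vector is long. The latter is already the case when the active coefficients have constant size and $s$ grows. The effect of signal strength has been studied for binary responses \citep{HM24,MM25} and for the Poisson maximum likelihood estimator without sparsity \citep{LR26}, and there are minimax results for the identity link \citep{JRW15}. For the sparse log-linear model, to our knowledge, the optimal accuracy is unknown outside the case of comparable means. There is numerical evidence that something different happens there. In the simulations of \citet{TM24}, the posterior is comparable to its competitors in logistic regression, but in Poisson regression its mean squared error is between 2 and 52 times smaller than the lasso's.

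This paper determines the optimal accuracy under Gaussian design and asks whether it can be reached efficiently. The answers are expressed through the quantity
\[ \Psi_K(\rho)=\sum_{i=1}^n \E\log\{1+\min(\rho^2\mu_i,K)\}, \]
where $\mu_i$ is the mean of the $i$th count and $\rho$ is the target error. Error $\rho$ is attainable exactly when $\Psi_p(\rho)\gtrsim s\log p$, and then the Tang--Martin posterior attains it without knowing $s$, $\rho$ or the signal strength. A reweighted lasso attains it when $\Psi_1(\rho)\gtrsim s\log p$. A reduction from learning with errors (LWE) shows that polynomial-time methods are limited, in essence, by the intermediate cap $K=s\log p$. Hence, if LWE is hard, no method for sparse GLMs is both optimal and efficient in general, even with independent standard normal covariates, a concave log-likelihood, and $n$ far above $s\log p$.

Capacity-type conditions are familiar in support recovery \citep{WWR10,SC17}. Computational barriers in linear regression have been proved for ill-conditioned designs \citep{ZWJ14,GVV24}, and conjectured for independent designs when $n\ll s\log p$ \citep{GZ22}. The closest hardness result is that of \citet{GVV24}, which covers essentially isotropic designs in a regime where the coefficients are not identifiable. In our examples they are identifiable, and are even easy to estimate consistently. What is hard is estimating them optimally.

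Section~\ref{S:setup} gives the model and the LWE assumption, and Section~\ref{S:eb} describes the posterior and the convex estimator. The main theorems are in Section~\ref{S:theory}, and Section~\ref{S:examples} turns them into explicit rates and gaps. Section~\ref{S:discuss} lists what remains open. All proofs are in the Appendix.

\section{Setup and background}
\label{S:setup}

\subsection{Problem setup}

The design matrix $X$ has independent rows $x_1,\ldots,x_n\sim\nm_p(0,I)$. Given $X$, the responses are independent with
\[ y_i\sim\pois(\mu_i),\qquad \mu_i=t_i\exp(x_i^\top\theta^\star), \]
where the exposures $t_i>0$ are known and otherwise arbitrary. Write $\ell_n$ for the log-likelihood, $S(\theta)=\{j:\theta_j\neq0\}$ for the configuration of $\theta$, $S^\star=S(\theta^\star)$, and $\|\cdot\|$ for the Euclidean norm. A vector is $k$-sparse if its configuration has at most $k$ elements. Vectors indexed by $S$ are padded with zeros when convenient. For $R\geq0$ and $\rho\in(0,1]$, put
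\begin{align*}
\Theta(s,R)&=\{\theta\in\RR^p: |S(\theta)|\leq s,\ \|\theta\|\geq R\},\\
\Theta(s,R,\rho)&=\{\theta\in\Theta(s,R): |\theta_j|\geq\rho s^{-1/2}\text{ for all }j\in S(\theta)\}.
\end{align*}
Neither class bounds the coefficients from above. We say that a possibly randomized estimator $\tilde\theta$ \emph{succeeds at $\rho$} if $\prob_{\theta^\star}(\|\tilde\theta-\theta^\star\|\leq\rho)\geq2/3$ throughout $\Theta(s,R)$. A selector $\tilde S$ succeeds at $\rho$ if $\prob_{\theta^\star}(\tilde S=S^\star)\geq2/3$ throughout $\Theta(s,R,\rho)$.

With $G\sim\nm(0,1)$ and $K\in[1,\infty]$, define
\begin{equation}
\label{eq:psi}
\Psi_K(\rho,R)=\sum_{i=1}^n\E\log\{1+\min(\rho^2t_ie^{RG},K)\},\qquad D=s\log p.
\end{equation}
Here $\rho^2t_ie^{RG}$ is the signal-to-noise ratio with which observation $i$ sees a perturbation of size $\rho$, and $D$ is roughly the entropy of an unknown configuration.

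\subsection{Learning with errors}

Let $d$ and $q\geq2$ be positive integers and let $\sigma\in(0,1]$. In the problem $\mathrm{LWE}(d,q,\sigma)$ with $p$ samples, one observes a uniform matrix $\Gamma\in\ZZ_q^{p\times d}$ and a vector $U\in[0,1)^p$. Under the null, $U$ is uniform and independent of $\Gamma$. Under the alternative,
\begin{equation}
\label{eq:lwe}
U=q^{-1}\Gamma b+\eps \pmod 1,\qquad b\sim\mathsf{Unif}(\ZZ_q^d),\quad \eps\sim\nm_p(0,\sigma^2I).
\end{equation}
The advantage of a test is the absolute difference between its two acceptance probabilities. The \emph{LWE assumption} states that, if $p$ and $q$ are polynomial in $d$ and $\sigma q\geq d^{1/2}$, then no polynomial-time test has inverse-polynomial advantage for all large $d$. This is the standard assumption of lattice cryptography. A violation would give efficient quantum algorithms for worst-case lattice problems with polynomial approximation factors \citep{R09,PRS17}.

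In statements about running time, real numbers are read to polynomially many bits, and $R$, $|\log t_i|$, $|\log\rho|$ and $|\log\sigma|$ are at most polynomial in $p$. Our reduction draws only from uniform, normal, discrete normal and Poisson laws. These can be simulated to exponentially small error in polynomial time, and, as is customary, we suppress the rounding.

\section{Empirical Bayes for Poisson regression}
\label{S:eb}

\subsection{Prior distribution}

We use the prior of \citet{TM24}, restricted to those configurations $S$ for which the maximum likelihood estimator (MLE) $\hat\theta_S$ exists and is unique. The empty configuration is included. With $\hat J_S=\sum_it_i\exp(x_i^\top\hat\theta_S)x_{i,S}x_{i,S}^\top$, the prior is
\[ \pi_n(S)\propto\bar\pi(S):=\binom{p}{|S|}^{-1}p^{-\beta|S|},\qquad (\theta_S\mid S)\sim\Pi_{n,S}:=\nm_{|S|}(\hat\theta_S,\gamma\hat J_S^{-1}), \]
with $\theta_{S^c}=0$. Tang and Martin also impose an upper limit on $|S|$. Our proofs apply with any limit of at least $s$, or with none.

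\subsection{Posterior distribution}

If $\Pi_n$ is the resulting prior for $\theta$, then the posterior is $\Pi^n(d\theta)\propto e^{\alpha\ell_n(\theta)}\,\Pi_n(d\theta)$. Its marginal for the configuration is
\[ \pi^n(S)\propto\bar\pi(S)\,m_n(S),\qquad m_n(S)=\int e^{\alpha\{\ell_n(\theta)-\ell_n(\theta^\star)\}}\,\Pi_{n,S}(d\theta). \]

\subsection{Computation}

Tang and Martin run a Metropolis--Hastings chain on the Laplace approximation
\begin{equation}
\label{eq:laplace}
\tilde\pi^n(S)\propto\bar\pi(S)\,(1+\alpha\gamma)^{-|S|/2}e^{\alpha\ell_n(\hat\theta_S)}.
\end{equation}
As a polynomial-time benchmark we introduce a reweighted lasso. Given $s$ and $\rho$, let
\[ f(y)=1/\max(y,\rho^{-2}),\qquad \hat N=\sum_iy_if(y_i),\qquad \lambda=c_*\rho\hat Ns^{-1/2},\qquad c_*=10^{-5}. \]
Let $\check\theta$ be any point that minimizes, to within $c_*\rho^2\hat N$, the convex function
\begin{equation}
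\label{eq:Q}
Q(\theta)=\sum_{i=1}^n\bigl\{f(y_i+1)\,t_ie^{x_i^\top\theta}-y_if(y_i)\,x_i^\top\theta\bigr\}+\lambda\|\theta\|_1 .
\end{equation}
The weights keep a few large counts from dominating. The shift from $f(y_i)$ to $f(y_i+1)$ keeps the score exactly unbiased, by the Chen--Stein identity $\E\{yf(y)\}=\mu\,\E f(y+1)$ for $y\sim\pois(\mu)$. Other weightings of the Poisson lasso appear in \citet{IPR16} and \citet{JXX19}.

\section{Asymptotic properties}
\label{S:theory}

\subsection{Setup and conditions}

All quantities may vary along the sequence of problems, except for $\alpha$ and $\beta$.

\begin{cond}
\label{cond:dim}
$s\to\infty$, $s^2\leq p$, $n\leq p$ and $\rho\in(0,1]$.
\end{cond}

\begin{cond}
\label{cond:prior}
$\alpha\in(0,1]$ and $\beta\geq34$ are fixed, and $1\leq\gamma\leq p$.
\end{cond}

There is no assumption on the exposures, on the size of the coefficients, or on the Fisher information, and $n$ may be smaller than $s\log p$. The ordinary likelihood, $\alpha=1$, is allowed. We have not tried to optimize the number 34.

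\subsection{Posterior concentration results}

\begin{thm}
\label{thm:rate}
Under Conditions~\ref{cond:dim}--\ref{cond:prior}, there is a constant $C_0=C_0(\alpha,\beta)$ such that, if
\begin{equation}
\label{eq:enough}
\Psi_p(\rho,R)\geq C_0\,s\log p,
\end{equation}
then $\sup_{\theta^\star\in\Theta(s,R)}\E_{\theta^\star}\Pi^n(\{\theta:\|\theta-\theta^\star\|>\rho\})\to0$.
\end{thm}

In particular, a posterior draw succeeds at $\rho$. The posterior does not involve $(s,R,\rho)$, so the result is adaptive. The next theorem shows that \eqref{eq:enough} is necessary up to the constant, even for methods that know these quantities.

\begin{thm}
\label{thm:lower}
Under Condition~\ref{cond:dim}, there is a universal $c_0>0$ such that, if $\Psi_p(\rho,R)\leq c_0\,s\log p$ and $s$ is large, then no estimator and no selector succeeds at $\rho$.
\end{thm}

Replicating the list of exposures multiplies $\Psi_p$ by the number of replicates. So Theorems~\ref{thm:rate} and~\ref{thm:lower} determine the sample size needed for each accuracy up to a constant factor, uniformly in the exposures and the signal strength. When the attainable error is small, the selection half of Theorem~\ref{thm:lower} is matched too.

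\begin{thm}
\label{thm:select}
Assume Conditions~\ref{cond:dim}--\ref{cond:prior}, \eqref{eq:enough}, and $\rho^2(s\log p)^3\to0$. Then $\E_{\theta^\star}\pi^n(S^\star)\to1$ and $\E_{\theta^\star}\tilde\pi^n(S^\star)\to1$, uniformly over $\theta^\star\in\Theta(s,R,\rho)$.
\end{thm}

With bounded means, the extra condition on $\rho$ is stronger than the growth conditions in \citet{LCM25} and \citet{LL26}. The theorem is meant for large counts, where the condition can hold with $n$ of order $s$; see Corollary~\ref{cor:rates}(c).

\subsection{Posterior distribution approximation}

\begin{thm}
\label{thm:bvm}
Under the assumptions of Theorem~\ref{thm:select}, uniformly over $\theta^\star\in\Theta(s,R,\rho)$,
\[ d_{\mathrm{TV}}\Bigl(\Pi^n,\ \nm_{|S^\star|}\bigl(\hat\theta_{S^\star},\tfrac{\gamma}{1+\alpha\gamma}\hat J_{S^\star}^{-1}\bigr)\otimes\delta_{0_{S^{\star c}}}\Bigr)\to0\quad\text{in probability}. \]
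Moreover, $b^\top(\hat\theta_{S^\star}-\theta^\star_{S^\star})/(b^\top\hat J_{S^\star}^{-1}b)^{1/2}\to\nm(0,1)$ in distribution for every deterministic sequence of non-zero vectors $b\in\RR^{S^\star}$.
\end{thm}

Consequently, equal-tailed credible intervals for such contrasts have asymptotically nominal coverage when $\alpha=1$ and $\gamma\to\infty$.

\subsection{Limits of efficient computation}

\begin{thm}
\label{thm:convex}
Under Condition~\ref{cond:dim}, there is a universal $C$ such that the estimator defined by \eqref{eq:Q} satisfies
\[ \sup_{\theta^\star\in\Theta(s,R)}\prob_{\theta^\star}(\|\check\theta-\theta^\star\|>\rho)\leq C\{s\log p/\Psi_1(\rho,R)\}^{1/2}. \]
\end{thm}

Thus optimal accuracy is available in polynomial time whenever $\Psi_1$ and $\Psi_p$ have the same order. They differ when much of the information lies in a few very precise observations. The next theorem is an unconditional reduction showing that this information is hard to use.

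\begin{thm}
\label{thm:hard}
Under Condition~\ref{cond:dim}, there is a universal $c_0>0$ such that the following holds for large $s$. Suppose that
\begin{equation}
\label{eq:hard}
\Psi_{D}(\rho,R)+\Psi_\infty(\sigma\rho,R)+d\log q\leq c_0\,s\log p .
\end{equation}
If an estimator or a selector with running time $T$ succeeds at $\rho$, then there is a test for $\mathrm{LWE}(d,q,\sigma)$ with $p$ samples that has running time $T+\mathrm{poly}(p)$ and advantage at least $1/(3n)$.
\end{thm}

The second and third terms in \eqref{eq:hard} are controlled by the choice of LWE parameters. The first term is the essential one. It says that an efficient method can use only $O(\log D)$ units of information from an observation, whereas the posterior can use up to order $\log p$. Since $\Psi_D\lesssim\Psi_1\log D$, this term is within a logarithmic factor of the sufficient condition in Theorem~\ref{thm:convex}.

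\section{Examples}
\label{S:examples}

\subsection{Explicit rates}

Let $\bar\Phi$ denote the standard normal survival function.

\begin{cor}
\label{cor:rates}
Assume Conditions~\ref{cond:dim}--\ref{cond:prior} and $t_i\equiv1$. There are constants $c,C>0$ such that the following hold for large $s$.
\begin{itemize}
\item[(a)] Suppose $R^2\leq2\log\{n/(CD)\}$. A posterior draw and $\check\theta$ both succeed at
\[ \rho^2=Ce^{-R^2/2}\,n^{-1}s\log p, \]
and no estimator succeeds if $C$ is replaced here by $c$.
\item[(b)] Suppose $\rho^2=e^{-Rg}$ with $1\leq g\leq R/2$. A posterior draw succeeds at $\rho$ if
\[ n\bar\Phi(g)\geq Cs\,(1+R^{-1}g\log p), \]
and no estimator succeeds if $n\bar\Phi(g)\leq cs\,(1+R^{-1}g\log p)$. The estimator $\check\theta$ succeeds if $n\bar\Phi(g)\geq Cs\log p$.
\item[(c)] If $R\geq4\log p$ and $n\geq Cs$, then Theorems~\ref{thm:rate}, \ref{thm:select} and~\ref{thm:bvm} apply with $\rho=e^{-R/4}$.
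\end{itemize}
\end{cor}

In (a), the linear-model rate is divided by the expected count. In (b), $n\bar\Phi(g)$ is the expected number of means that exceed $\rho^{-2}$ when $\|\theta^\star\|=R$, so the rate is set by an extreme quantile of the means. Part (c) covers every vector with $s\geq16\log^2p$ active coefficients of magnitude at least one. For these, a constant number of observations per active variable suffices for selection and for valid credible intervals.

\subsection{Explicit gaps}

\begin{cor}
\label{cor:gap}
Assume Condition~\ref{cond:prior} and the LWE assumption, and fix integers $r,B\geq2$. For every sufficiently large integer $A$, the following hold with $n=s^r$ and $p=s^A$.
\begin{itemize}
\item[(a)] Let $t_i\equiv1$ and $R=B(2\log n)^{1/2}\log p$. There is a sequence $\rho$ at which Theorems~\ref{thm:rate}, \ref{thm:select} and~\ref{thm:bvm} apply, while no polynomial-time estimator or selector succeeds at $p^B\rho$ for all large $s$.
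\item[(b)] Let $R=0$, let $\lceil C_0s\rceil$ exposures equal $p^{2B+1}$, and let the others equal one. The same three theorems apply at $\rho=p^{-B}$, while the best radius at which a polynomial-time estimator succeeds is of exact order $(n^{-1}s\log p)^{1/2}$.
\end{itemize}
In either case, no polynomial-time algorithm samples from $\Pi^n$, $\pi^n$ or $\tilde\pi^n$ with expected total variation error at most $1/4$ throughout $\Theta(s,R)$ for all large $s$.
\end{cor}

In (b) the hard coefficient vectors have norm at most 2 and the counts are polynomial in $n$. The large exposures improve the posterior by an arbitrary power of $p$, but they do not improve the polynomial-time rate at all. The last assertion covers every Markov chain with polynomial-time steps and a polynomial-time initialization.

\section{Conclusion}
\label{S:discuss}

Under Gaussian design, the empirical Bayes posterior is sample-optimal for estimation in sparse Poisson regression at every signal strength and for all exposures. Under the LWE assumption, no efficient method shares this property.

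Several limits of these results should be noted. They concern one GLM and independent Gaussian covariates. That makes the hardness result stronger, but the upper bounds are narrower in this respect than fixed-design results. Optimality is up to a constant factor in the sample size, and with very unequal means such a factor can change the error greatly. Likewise, the polynomial gaps in error in Corollary~\ref{cor:gap} correspond to a gap in sample size of order $\log p/\log D$, which is an arbitrarily large constant there. Finally, we have not closed the factor $\log D$ between Theorems~\ref{thm:convex} and~\ref{thm:hard}, nor removed the extra condition on $\rho$ from Theorem~\ref{thm:select}.

\appendix

\section{Technical preliminaries}

Throughout, $s$ and hence $p$ are large. Unnumbered constants $c$ and $C$ may change from line to line. Put $h(u)=e^u-1-u$ and $\tau(u)=\min(u^2,1)$. We use the elementary bounds
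\begin{equation}
\label{eq:elem}
h(u)\geq\tfrac13\min(u^2,|u|),\qquad (e^{u/2}-1)^2\geq\tfrac17\tau(u),\qquad \tau(ru)\geq\rho^2\tau(u)\ \text{ for }r\geq\rho,
\end{equation}
and $h(u)\leq u^2$ for $|u|\leq1$.

The map $x\mapsto\log\{1+\min(x,K)\}$ is non-decreasing, concave and zero at zero. For $R'\geq R$, write $R'G$ as $RG$ plus an independent centered normal. That normal is non-negative with probability at least $1/2$, and $\E\max(1,e^G)\leq3$. Hence
\begin{equation}
\label{eq:mono}
\Psi_K(\rho,R')\geq\tfrac12\Psi_K(\rho,R),\qquad \Psi_K\bigl(\rho,(R^2+1)^{1/2}\bigr)\leq3\Psi_K(\rho,R).
\end{equation}

\subsection{Likelihood-related properties}

Define
\[ \Lambda(\delta)=\ell_n(\theta^\star+\delta)-\ell_n(\theta^\star),\qquad H^2(\delta)=\sum_i\mu_i(e^{x_i^\top\delta/2}-1)^2 . \]
The first lemma needs no regularity of the design or the means. A sharp bound of this kind for logistic regression is due to \citet{CPZ26}.

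\begin{lem}
\label{lem:lr}
For every fixed $X$ and $\theta^\star$, with probability at least $1-2/p$,
\[ \Lambda(\delta)\leq32\,|S(\delta)|\log p-H^2(\delta)\quad\text{for all }\delta\in\RR^p. \]
\end{lem}

\begin{proof}
Direct calculation gives $\Lambda(\delta)=2\Lambda(\delta/2)-H^2(\delta)$. So it suffices to show that $\Lambda(\delta)\leq16|S(\delta)|\log p$ for all $\delta$. Write $\Lambda(\delta)=\sum_i\Lambda_i(u_i)$, where $u_i=x_i^\top\delta$ and $\Lambda_i(u)=y_iu-\mu_i(e^u-1)$.

By Chebyshev's inequality, with probability at least $1-1/p$ we have $|y_i-\mu_i|\leq p\mu_i^{1/2}$ for all $i$. Work on this event. Then $\sup\Lambda_i\leq(y_i-\mu_i)^2/\mu_i\leq p^2$, so $\Lambda(\delta)\geq0$ implies $\Lambda_i(u_i)\geq-p^3$ for all $i$. Fix such a $\delta$, and consider the non-random functions
\[ f_{i1}(u)=\mu_i^{1/2}u,\qquad f_{i2}(u)=\mu_ih(u),\qquad f_{i3}(u)=\mu_i(e^u-1). \]
If $y_i=0$, then $\Lambda_i=-f_{i3}$ and $|f_{i3}(u_i)|\leq p^3$. If $y_i\geq1$, we use
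\[ \Lambda_i(u)=\mu_i^{-1/2}(y_i-\mu_i)f_{i1}(u)-f_{i2}(u)=\Lambda_i(\hat u_i)-y_ih(u-\hat u_i),\qquad \hat u_i=\log(y_i/\mu_i). \]
The second form gives $y_ih(u_i-\hat u_i)\leq2p^3$, so $y_i^{1/2}|u_i-\hat u_i|\leq6p^3$ by \eqref{eq:elem}. Also $\mu_i^{1/2}\leq y_i^{1/2}+p\leq2py_i^{1/2}$, and $\mu_i^{1/2}|\hat u_i|\leq p\mu_i/\min(y_i,\mu_i)\leq4p^3$. Therefore $|f_{i1}(u_i)|\leq p^5$, and the first form gives $0\leq f_{i2}(u_i)<p^7$.

For each $i$, cut the real line at the points where some $f_{ij}$ takes a value in $p^{-3}\ZZ\cap[-p^7,p^7]$. Over all $i$ there are at most $9p^{11}$ cuts, and each defines an affine function of $\delta$. Suppose $\delta'$ gives each of these affine functions the same sign, in $\{-,0,+\}$, as $\delta$ does. By continuity, each value $f_{ij}(u_i)$ bounded in the previous paragraph changes by at most $p^{-3}$. Hence $|\Lambda(\delta)-\Lambda(\delta')|\leq n(p+1)p^{-3}\leq1$.

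A family of $m$ affine functions on $\RR^k$ has at most $(2m+1)^k$ sign patterns. So the vectors supported on a given set of size $k\geq1$ have at most $p^{12k}$ patterns. Choose a non-random representative $\delta'$ of each. Since $\E e^{\Lambda(\delta')}=1$, we have $\prob\{\Lambda(\delta')>15k\log p\}\leq p^{-15k}$. A union bound over patterns, supports and $k$ costs at most $\sum_{k\geq1}p^{-2k}\leq1/p$.
\end{proof}

Let $v_0=\theta^\star/\|\theta^\star\|$, or any unit vector if $\theta^\star=0$, and let $g_i=x_i^\top v_0$. For a unit vector $v$, the law of $x_i^\top v$ given $g_i$ is $\nm(ag_i,1-a^2)$ with $a=v^\top v_0$. If $g_i\geq1$, its density on $[-1/4,1/4]$ is at most one, as is seen by treating $a^2\leq1/2$ and $a^2>1/2$ separately. Thus, with $V$ uniform on $[0,1]$,
\begin{equation}
\label{eq:smallball}
\text{given any value $g_i\geq1$, }\ \tau(x_i^\top v)\text{ stochastically dominates }V^2/16 .
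\end{equation}
Also, for non-negative and non-decreasing $F$,
\begin{equation}
\label{eq:assoc}
\E\{F(G)1(G\geq1)\}\geq\bar\Phi(1)\,\E F(G)\geq0.158\,\E F(G).
\end{equation}
The next lemma is a small-ball bound in the spirit of \citet{M15}. Using a Laplace transform lets each precise observation contribute the logarithm of its precision.

\begin{lem}
\label{lem:curv}
Let $\Psi=\Psi_p(\rho,\|\theta^\star\|)$ and $s\leq k\leq p$. There are universal $c_1,C_1>0$ such that, if $\Psi\geq C_1k\log p$, then with probability $1-O(1/s)$ we have $\max_{ij}|x_{ij}|\leq3(\log p)^{1/2}$ and
\[ \sum_i\mu_i\,\tau(x_i^\top v)\geq c_1\Psi/\rho^2\quad\text{for all $k$-sparse unit vectors }v. \]
\end{lem}

\begin{proof}
The bound on the entries is a Gaussian union bound, and it implies $\max_i\|x_i\|\leq p$. Put
\[ w_i=1(g_i\geq1)\min(\rho^2\mu_i,p),\qquad W=\sum_i\log(1+w_i),\qquad F(v)=\sum_iw_i\tau(x_i^\top v). \]
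By \eqref{eq:assoc}, $\E W\geq0.158\Psi$. Since $\operatorname{Var}W\leq\log(1+p)\,\E W$, we have $W\geq\Psi/13$ with probability $1-O(1/k)$.

There is a universal $c>0$ with $\E e^{-wV^2/16}\leq(1+w)^{-c}$ for all $w\geq0$. Indeed, minus the logarithm of the left side is positive and continuous on $(0,\infty)$, and is asymptotic to $w/48$ at zero and to $\frac12\log w$ at infinity. So \eqref{eq:smallball} and Markov's inequality give, for each unit $v$,
\[ \prob\{F(v)\leq cW/2\mid g_1,\ldots,g_n\}\leq e^{-cW/2}. \]
The $k$-sparse unit vectors have a $p^{-4}$-net of size at most $p^{6k}$. For large $C_1$, $F>cW/2$ on the whole net, except with conditional probability $p^{-k}$. When $\max_i\|x_i\|\leq p$, the function $F$ is $2p^3$-Lipschitz. Hence $F\geq cW/4$ at every $k$-sparse unit vector, and the claim follows from $w_i\leq\rho^2\mu_i$.
\end{proof}

\subsection{Information bounds}

Write $\Ent$ for Shannon entropy and $I$ for mutual information. Comparison with a two-sided geometric law shows that an integer-valued variable $Y$ satisfies
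\begin{equation}
\label{eq:ent}
\Ent(Y)\leq3+\log(1+\E|Y|).
\end{equation}

\begin{lem}
\label{lem:channel}
Let $\mu>0$ and $\kappa\in(0,1]$. Let $(u,\tilde u)$ be a random pair such that $\E e^{2u}\leq2e^{72}$ and the law of $u-\tilde u$ is a mixture of centered normals with variances at most $36\kappa^2$. If $(y\mid u,\tilde u)\sim\pois(\mu e^u)$, then $I(u;y\mid\tilde u)\leq C\log(1+\kappa^2\mu)$ for a universal $C$.
\end{lem}

\begin{proof}
Put $\lambda_1=\mu e^u$ and $\lambda_0=\mu e^{\tilde u}$. By the Cauchy--Schwarz inequality,
\[ \Delta:=\E\{(\lambda_1-\lambda_0)^2/\lambda_0\}=4\mu\,\E\bigl[e^u\sinh^2\{(u-\tilde u)/2\}\bigr]\leq C\kappa^2\mu . \]
Mutual information is at most the expected Kullback--Leibler divergence to any reference law, and $\mathrm{KL}\{\pois(a)\,\|\,\pois(b)\}\leq(a-b)^2/b$. Hence $I(u;y\mid\tilde u)\leq\Delta$.

Next let $Y=\lceil\lambda_1^{1/2}\rceil$. The reference law $\pois(Y^2)$ gives $I(u;y\mid\tilde u,Y)\leq4$. Moreover, $\E|Y-\lceil\lambda_0^{1/2}\rceil|\leq1+\Delta^{1/2}$, so $\Ent(Y\mid\tilde u)\leq3+\log(2+\Delta^{1/2})$. Altogether,
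\[ I(u;y\mid\tilde u)\leq\min\{\Delta,\,7+\log(2+\Delta^{1/2})\}\leq C\log(1+\Delta). \qedhere \]
\end{proof}

Both lower bounds use the following random coefficient vector. Inside $\{2,\ldots,p\}$, fix $m=\lfloor s/2\rfloor$ disjoint blocks of size $\lfloor p/s\rfloor$ and a further disjoint set $\mathcal N$ of size $\lfloor s/3\rfloor$. Let $z\in\{0,1\}^p$ mark one coordinate in each block, uniformly and independently. Put
\begin{equation}
\label{eq:hardprior}
\theta^\star=(R',0,\ldots,0)^\top+\delta,\qquad \delta=az+\nu,\qquad a=3\rho s^{-1/2},\qquad R'=(R^2+1)^{1/2}.
\end{equation}
Here either $\nu=0$, or $\nu$ has independent $\mathsf{Unif}[a,2a]$ entries on $\mathcal N$ and zeros elsewhere. In both cases $\theta^\star\in\Theta(s,R,\rho)$ and $\|\delta\|\leq6\rho$. We write
\[ \mu_i^0=t_ie^{R'x_{i1}},\qquad u_i=x_i^\top\delta,\qquad\text{so that }\mu_i=\mu_i^0e^{u_i}. \]

\begin{lem}
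\label{lem:fano}
Whatever the law of $X$, if $I(z;X,y)\leq D/100$, then every estimator and every selector satisfy $\prob(\|\tilde\theta-\theta^\star\|\leq\rho)\leq1/5$ and $\prob(\tilde S=S^\star)\leq1/5$ under \eqref{eq:hardprior}.
\end{lem}

\begin{proof}
Since $s^2\leq p$, we have $m\log\lfloor p/s\rfloor\geq D/5$. The blocks are independent, so their separate mutual informations with $(X,y)$ sum to at most $I(z;X,y)$. By Fano's inequality, any decoder identifies an expected fraction at most $1/20+o(1)\leq1/10$ of the marked coordinates. So it identifies half of them with probability at most $1/5$.

A correct $\tilde S$ identifies all of them. Given $\tilde\theta$, choose its largest coordinate in each block. Each mistake contributes at least $a^2/2$ to $\|\tilde\theta-\theta^\star\|^2$. Thus an error of at most $\rho$ allows at most $2s/9\leq m/2$ mistakes.
\end{proof}

\section{Proofs}

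\subsection{Proof of Theorem~\ref{thm:rate}}

Put $L=\lceil\beta\rceil+38$, $M=L/\alpha$, $k=(L+1)s$, and $\Psi=\Psi_p(\rho,\|\theta^\star\|)$. By \eqref{eq:mono}, $\Psi\geq C_0D/2$. Choose $C_0$ so that Lemma~\ref{lem:curv} applies and
\begin{equation}
\label{eq:C0}
c_1\Psi/7>M_1D,\qquad M_1:=M+32(L+1).
\end{equation}
Work on the events of Lemmas~\ref{lem:lr} and~\ref{lem:curv}, whose probabilities tend to one uniformly. By \eqref{eq:elem},
\begin{equation}
\label{eq:sep}
\delta\text{ is $k$-sparse and }\|\delta\|\geq\rho\quad\Longrightarrow\quad H^2(\delta)\geq c_1\Psi/7>M_1D .
\end{equation}

\emph{The denominator.} By \eqref{eq:sep} and Lemma~\ref{lem:lr}, $\Lambda(\delta)<0$ when $\delta$ is supported on $S^\star$ and $\|\delta\|\geq\rho$. By Lemma~\ref{lem:curv}, $X_{S^\star}$ has full column rank. So $\hat\theta_{S^\star}$ exists and is unique. Put $\hat\delta=\hat\theta_{S^\star}-\theta^\star$, and let $\hat\mu_i$ be the fitted means. Since $\Lambda(\hat\delta)\geq0$, we have $H^2(\hat\delta)\leq32D$. For a unit vector $v$ supported on $S^\star$, the triangle inequality gives
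\[ \Bigl\{\sum_i\hat\mu_i\tau(x_i^\top v)\Bigr\}^{1/2}\geq\Bigl\{\sum_i\mu_i\tau(x_i^\top v)\Bigr\}^{1/2}-H(\hat\delta)\geq(c_1\Psi)^{1/2}-(32D)^{1/2}\geq1 . \]
Hence $\hat J_{S^\star}\succeq I$.

A draw from $\Pi_{n,S^\star}$ is $\hat\theta_{S^\star}+v$, where $v=\gamma^{1/2}\hat J_{S^\star}^{-1/2}Z$ and $Z$ is standard normal. The event $\|Z\|_\infty\leq p^{-2}$ has probability at least $p^{-3s}$. On it, $\|v\|^2\leq v^\top\hat J_{S^\star}v\leq p^{-2}$, so $\|Xv\|_\infty\leq1$. The likelihood equations then give
\[ \Lambda(\hat\delta+v)=\Lambda(\hat\delta)-\sum_i\hat\mu_ih(x_i^\top v)\geq-1 . \]
It follows that
\begin{equation}
\label{eq:denom}
\bar\pi(S^\star)\,m_n(S^\star)\geq p^{-(\beta+1)s}e^{-1}p^{-3s}\geq p^{-(\beta+5)s}.
\end{equation}

\emph{The numerator.} If $\theta$ is supported on $S$, then Lemma~\ref{lem:lr} gives
\[ e^{\alpha\Lambda(\theta-\theta^\star)}\leq p^{32(|S|+s)}e^{-\alpha H^2(\theta-\theta^\star)}. \]
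Also $\sum_{|S|=j}\bar\pi(S)p^{32j}\leq p^{-2j}$. So each of the events $\{|S|>Ls\}$ and $\{H^2(\theta-\theta^\star)>MD\}$ has unnormalized posterior mass at most $2p^{(32-L)s}$. By \eqref{eq:denom}, their union has posterior probability at most $4p^{-s}$. Off this union, \eqref{eq:sep} gives $\|\theta-\theta^\star\|<\rho$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Use \eqref{eq:hardprior} with random $\nu$. Condition on the first column of $X$, and put $\HH=\{i:\rho^2\mu_i^0>p\}$. We claim that
\begin{equation}
\label{eq:infobound}
I(z;y\mid X)\leq2|\HH|\log p+C\sum_{i\notin\HH}\log(1+\rho^2\mu_i^0).
\end{equation}
If $|\HH|>|\mathcal N|$, this follows from $\Ent(z)\leq D/2$. Otherwise, since $y_\HH$ is generated from $u_\HH$, and the counts are independent given $u$,
\[ I(z;y\mid X)\leq I(z;u_\HH\mid X)+I(z;y_{\HH^c}\mid X,u_\HH)\leq I(z;u_\HH\mid X)+\sum_{i\notin\HH}I(u_i;y_i). \]
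Lemma~\ref{lem:channel}, with $\tilde u=0$ and $\kappa=\rho$, bounds the last sum.

The remaining term is the differential entropy of $u_\HH$ given $X$, minus that of $X_{\HH,\mathcal N}\nu$ given $X$. The first is at most $\frac12|\HH|\log(8\pi ea^2s)$, because $\E u_i^2\leq4a^2s$. For the second, condition on all but $|\HH|$ entries of $\nu$. This gives the lower bound $|\HH|\log a+\E\log|\det X'|$, where $X'$ is a square standard Gaussian matrix of order $|\HH|$. Now $|\det X'|$ is distributed as a product of chi variables, each with expected logarithm at least $\E\log|G|>-1$. Hence
\[ I(z;u_\HH\mid X)\leq|\HH|\{1+\tfrac12\log(8\pi es)\}\leq|\HH|\log p, \]
which proves \eqref{eq:infobound}.

Average over the first column, and use \eqref{eq:mono} and the independence of $z$ and $X$. The result is $I(z;X,y)\leq C\Psi_p(\rho,R)$. For small $c_0$, Lemma~\ref{lem:fano} completes the proof. \qed

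\subsection{Proofs of Theorems~\ref{thm:select} and~\ref{thm:bvm}}

Keep the notation and the events from the proof of Theorem~\ref{thm:rate}. All error terms below are uniform in $S$ and $\theta^\star$. Put $\hat\delta_S=\hat\theta_S-\theta^\star$. Call a configuration in the support of the prior \emph{good} if $|S|\leq Ls$ and $\Lambda(\hat\delta_S)\geq-MD$. Then $S^\star$ is good. By \eqref{eq:denom} and the numerator bound, the other configurations have total $\pi^n$-mass $o(1)$. The same holds for $\tilde\pi^n$, whose weights, after division by $e^{\alpha\ell_n(\theta^\star)}$, obey the same upper bounds and also \eqref{eq:denom}. For good $S$, Lemma~\ref{lem:lr} gives $H^2(\hat\delta_S)\leq M_1D$, so $\|\hat\delta_S\|<\rho$.

\emph{Quadratic expansion.} Let $\tX$ have rows $\mu_i^{1/2}x_i^\top$, let $\zeta_i=(y_i-\mu_i)/\mu_i^{1/2}$, and put $\eta=3\rho(k\log p)^{1/2}$. By assumption, $\eta=o(1/D)$. For $k$-sparse $\delta$, Lemma~\ref{lem:curv} and \eqref{eq:C0} give
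\begin{equation}
\label{eq:sup}
\|\tX\delta\|^2\geq c_1\Psi\|\delta\|^2/\rho^2,\qquad \|X\delta\|_\infty\leq\eta\|\delta\|/\rho\leq\eta D^{-1/2}\|\tX\delta\| .
\end{equation}
Hence, for $k$-sparse $\delta$ with $\|\tX\delta\|^2=O(D)$,
\begin{equation}
\label{eq:quad}
\Lambda(\delta)=\Lambda_0(\delta)+o(1),\qquad \Lambda_0(\delta):=\zeta^\top\tX\delta-\tfrac12\|\tX\delta\|^2 .
\end{equation}
For good $S$ we have $\|X\hat\delta_S\|_\infty\leq\eta$. So the fitted means are $\mu_i\{1+o(1)\}$, and $\|\tX\hat\delta_S\|^2\leq5H^2(\hat\delta_S)=O(D)$.

\emph{Marginal likelihood.} For good $S$ and $v\in\RR^S$, let $q_S(v)=\ell_n(\hat\theta_S)-\ell_n(\hat\theta_S+v)=\sum_i\hat\mu_ih(x_i^\top v)$, where the $\hat\mu_i$ are now fitted under $S$. By \eqref{eq:sup}, $q_S(v)=\frac12v^\top\hat J_Sv+o(1)$ on the ellipsoid $v^\top\hat J_Sv\leq4MD$. By convexity, both functions exceed $2MD-1$ outside it. The prior expectation of $e^{-\alpha v^\top\hat J_Sv/2}$ is $(1+\alpha\gamma)^{-|S|/2}\geq p^{-Ls}$, whereas $e^{-2\alpha MD}=p^{-2Ls}$. Therefore
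\begin{equation}
\label{eq:L1}
\int\bigl|e^{-\alpha q_S(v)}-e^{-\alpha v^\top\hat J_Sv/2}\bigr|\,\nm(dv\mid0,\gamma\hat J_S^{-1})=o(1)\,(1+\alpha\gamma)^{-|S|/2}.
\end{equation}
In particular, $m_n(S)=\{1+o(1)\}(1+\alpha\gamma)^{-|S|/2}e^{\alpha\Lambda(\hat\delta_S)}$. So it suffices to prove Theorem~\ref{thm:select} for $\tilde\pi^n$.

\emph{Comparison of configurations.} Let $P_S$ be the projection onto the column space of $\tX_S$. For $S\neq S^\star$ with $|S|\leq Ls$, put $T=S\cup S^\star$, $j=|S\setminus S^\star|$, $l=|S^\star\setminus S|$ and $r=j+l$. If $w=\tX\delta$ is a unit vector with $\delta$ supported on $T$, then \eqref{eq:sup} gives
\begin{equation}
\label{eq:mgf}
\log\E(e^{\lambda w^\top\zeta}\mid X)=\sum_i\mu_ih(\lambda x_i^\top\delta)=\{\tfrac12+o(1)\}\lambda^2\leq\lambda^2\quad\text{for }\lambda^2\leq2k\log p .
\end{equation}
So $\prob(w^\top\zeta>2\lambda\mid X)\leq e^{-\lambda^2}$ for positive $\lambda$ in this range. The projections $P_T-P_{S^\star}$ and $P_T-P_S$ have rank at most $r$, so the unit spheres of their ranges have $\frac12$-nets of size at most $5^r$. At most $p^r$ configurations share a given $r$. Taking $\lambda^2=2r\log p$, we find that, except with probability $2\sum_{r\geq1}(5/p)^r$, for all these $S$,
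\[ \|(P_T-P_{S^\star})\zeta\|^2+\|(P_T-P_S)\zeta\|^2\leq64\,r\log p . \]

Let $\Lambda_0^S$ be the maximum of $\Lambda_0(\theta-\theta^\star)$ over $\theta$ supported on $S$. Least squares algebra gives
\begin{align*}
2(\Lambda_0^S-\Lambda_0^{S^\star})&=\|(P_T-P_{S^\star})\zeta\|^2-\|(I-P_S)\tX\theta^\star+(P_T-P_S)\zeta\|^2\\
&\leq64\,r\log p-\tfrac12\|(I-P_S)\tX\theta^\star\|^2 .
\end{align*}
Every vector supported on $S$ is at squared distance at least $l\rho^2/s$ from $\theta^\star$. So, by \eqref{eq:sup} and \eqref{eq:C0}, $\|(I-P_S)\tX\theta^\star\|^2\geq c_1\Psi l/s\geq4Ml\log p$.

By Markov's inequality, $\|P_{S^\star}\zeta\|^2\leq D$ with probability at least $1-1/\log p$. Then \eqref{eq:quad} applies at the maximizer defining $\Lambda_0^{S^\star}$, which gives $\Lambda(\hat\delta_{S^\star})\geq\Lambda_0^{S^\star}-o(1)$. It also gives $\Lambda(\hat\delta_S)\leq\Lambda_0^S+o(1)$ for good $S$. Finally, $\bar\pi(S)/\bar\pi(S^\star)\leq p^{-\beta j+(\beta+1)l}$ and $(1+\alpha\gamma)^{(l-j)/2}\leq p^l$. For good $S\neq S^\star$, we conclude that
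\[ \frac{\tilde\pi^n(S)}{\tilde\pi^n(S^\star)}\leq2p^{-\beta j+(\beta+2)l+32r-Ll}\leq2p^{-2r}. \]
The sum of these bounds is $O(1/p)$, which proves Theorem~\ref{thm:select}.

\emph{Gaussian limit.} The first claim of Theorem~\ref{thm:bvm} follows from Theorem~\ref{thm:select} and \eqref{eq:L1} with $S=S^\star$. For the second, the bounds above show that
\[ \tfrac12\|\tX\hat\delta_{S^\star}-P_{S^\star}\zeta\|^2=\Lambda_0^{S^\star}-\Lambda_0(\hat\delta_{S^\star})=o(1). \]
Put $J=\tX_{S^\star}^\top\tX_{S^\star}$ and $w=\tX_{S^\star}J^{-1}b/(b^\top J^{-1}b)^{1/2}$, a unit vector. Then $b^\top\hat\delta_{S^\star}/(b^\top J^{-1}b)^{1/2}=w^\top\zeta+o(1)$, which is asymptotically standard normal by \eqref{eq:mgf}. Since the fitted means are $\mu_i\{1+o(1)\}$, we may replace $J$ by $\hat J_{S^\star}$. \qed

\subsection{Proof of Theorem~\ref{thm:convex}}

Put $\psi_i=\min(\rho^2\mu_i,1)$ and $N=\sum_i\E\psi_i$. By \eqref{eq:mono}, $N\geq\Psi_1(\rho,R)/2$. We may assume $N\geq D$, since otherwise the claim is trivial. With $w_i=\mu_if(y_i+1)$ and $\xi_i=y_if(y_i)-w_i$,
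\begin{equation}
\label{eq:Qdiff}
Q(\theta^\star+\delta)-Q(\theta^\star)=\sum_iw_ih(x_i^\top\delta)-\xi^\top X\delta+\lambda(\|\theta^\star+\delta\|_1-\|\theta^\star\|_1).
\end{equation}

\emph{Moments.} In this paragraph, expectations are conditional on $X$. The Chen--Stein identity gives $\E\xi_i=0$ and $\E w_i=\E\min(\rho^2y_i,1)$. Jensen's inequality and $\min(x,1)\geq1-e^{-x}$ then give $0.46\psi_i\leq\E w_i\leq\psi_i$. Since $\E(y_i+1)^{-2}\leq2\mu_i^{-2}$, we have $\E w_i^2\leq\min(\rho^4\mu_i^2,2)\leq2\psi_i$. Expanding the square and applying the identity repeatedly gives
\[ \E\xi_i^2=\mu_i\E f(y_i+1)^2+\mu_i^2\E\{f(y_i+2)-f(y_i+1)\}^2\leq\rho^2\E w_i+\rho^4\E w_i^2\leq3\rho^2\psi_i, \]
where we used $f\leq\rho^2$ and $|f(y+2)-f(y+1)|\leq f(y+1)^2$.

\emph{The score.} By Chebyshev's inequality, $N/3\leq\hat N\leq2N$ except with probability $C/N$. Write $X=gv_0^\top+X_\perp$, where $X_\perp$ is independent of $(g,y)$. Given $(g,y)$, the entries of $X_\perp^\top\xi$ are centered normals with variances at most $\|\xi\|^2$. Also, splitting at $g_i^2=4\log p$,
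\[ \E(g^\top\xi)^2\leq3\rho^2\sum_i\E(g_i^2\psi_i)\leq C\rho^2N\log p . \]
Therefore
\begin{equation}
\label{eq:score}
\E\|X^\top\xi\|_\infty\leq C\rho(N\log p)^{1/2}.
\end{equation}
So $\|X^\top\xi\|_\infty\leq\lambda/2$ except with probability $C(D/N)^{1/2}$.

\emph{The curvature.} Let $F(v)=\sum_iw_i\tau(x_i^\top v)$ and $\mathcal V=\{v:\|v\|=1,\ \|v\|_1\leq8s^{1/2}\}$. Given $g_i$, the weight $w_i$ is independent of $x_i$. So \eqref{eq:smallball} and \eqref{eq:assoc} give $\E F(v)\geq N/700$. Let $\eps_i$ be independent random signs. Since $\tau$ is 2-Lipschitz and $\tau(0)=0$, symmetrization and the contraction principle \citep[Theorem~4.12]{LT91} give
\[ \E\sup_{v\in\mathcal V}|F(v)-\E F(v)|\leq64\,s^{1/2}\,\E\Bigl\|\sum_i\eps_iw_ix_i\Bigr\|_\infty\leq C(DN)^{1/2}. \]
The last step repeats the proof of \eqref{eq:score} with $\eps_iw_i$ in place of $\xi_i$. Hence $\inf_{\mathcal V}F\geq N/1400$ except with probability $C(D/N)^{1/2}$.

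On these events, \eqref{eq:Qdiff} and \eqref{eq:elem} give, for every unit vector $v$,
\[ Q(\theta^\star+\rho v)-Q(\theta^\star)\geq\tfrac13\rho^2F(v)+\lambda\rho\bigl(\tfrac12\|v\|_1-2s^{1/2}\bigr)\geq2c_*\rho^2\hat N . \]
The last inequality comes from the second term if $v\notin\mathcal V$, and from $F(v)\geq\hat N/2800$ if $v\in\mathcal V$. By convexity, the same lower bound holds everywhere outside the ball of radius $\rho$ about $\theta^\star$. So $\check\theta$ lies in that ball. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

We replace the most informative rows of $X$ by pseudo-random rows that look Gaussian but reveal much less. Replacing a random matrix by an indistinguishable lossy one is a technique from cryptography \citep{PW08,GKPV10,AKPW13}. The passage between uniform and Gaussian variables follows \citet{MR07} and \citet{GVV22}.

\emph{A simulation.} Let $\omega=(\log p)^{1/2}$, and let $\chi$ be the density of $\omega G$ modulo one, extended periodically. Poisson summation gives
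\[ |\chi-1|\leq2\sum_{j\geq1}e^{-2\pi^2\omega^2j^2}\leq p^{-4}. \]
Given vectors $U_1,\ldots,U_n\in[0,1)^p$, proceed as follows.
\begin{enumerate}
\item Draw a standard normal first column of $X$, and put $\HH=\{i:\rho^2\mu_i^0>D\}$.
\item For $j\geq2$, draw the $x_{ij}$ independently. If $i\notin\HH$, use $\nm(0,1)$. If $i\in\HH$, use the conditional law of $G$ given $\omega G\equiv U_{ij}\pmod1$.
\item Independently draw $\theta^\star$ from \eqref{eq:hardprior} with $\nu=0$, and then draw $y$ from the Poisson model.
\item Run the given algorithm on $(X,y)$ for at most $T$ steps. Accept if its output is within $\rho$ of $\theta^\star$ or, for a selector, equals $S^\star$.
\end{enumerate}
If the $U_i$ are independent and uniform, then $X$ is within total variation distance $np\cdot p^{-4}\leq1/p$ of a standard Gaussian matrix. So the acceptance probability is at least $2/3-1/p$.

\emph{The lossy case.} Now suppose that $U_i=q^{-1}\Gamma b_i+\eps_i\pmod1$ as in \eqref{eq:lwe}, with a common $\Gamma$ and independent pairs $(b_i,\eps_i)$. We show that the acceptance probability is at most $1/5$. Condition on the first column of $X$. For $i\in\HH$ and $j\geq2$, completing the square gives
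\[ \E(e^{\lambda x_{ij}}\mid U_{ij})=e^{\lambda^2/2}\,\chi(U_{ij}-\omega\lambda)/\chi(U_{ij}). \]
Hence
\begin{equation}
\label{eq:subg}
\E e^{\lambda x_i^\top z}\leq2e^{m\lambda^2/2}\quad\text{for all real }\lambda .
\end{equation}

For $i\in\HH$, let $r_i$ be the fractional part of $q^{-1}(\Gamma^\top z)^\top b_i$. Because $z$ has integer entries and $z_1=0$,
\[ \omega\,x_i^\top z=k_i+r_i+\eps_i^\top z\quad\text{for some integer }k_i . \]
By \eqref{eq:subg}, $\E|k_i|\leq CD^{1/2}$, so $\Ent(k_i)\leq\log D$ by \eqref{eq:ent}. Put $\tilde u_i=a(k_i+r_i)/\omega$ for $i\in\HH$, and $\tilde u_i=0$ otherwise. Let $W=(X,b_1,\ldots,b_n)$, which is independent of $z$. Given $W$, the vector $\tilde u$ is determined by the $k_i$ and by $\Gamma^\top z$ modulo $q$. The latter takes at most $q^d$ values, so
\[ \Ent(\tilde u\mid W)\leq d\log q+|\HH|\log D . \]
Since $u$ is a function of $(X,z)$, and the counts are generated independently from the $u_i$,
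\begin{align*}
I(z;y\mid W)&=\Ent(y\mid W)-\sum_i\Ent(y_i\mid u_i)\\
&\leq\Ent(\tilde u\mid W)+\sum_i\{\Ent(y_i\mid\tilde u_i)-\Ent(y_i\mid u_i)\}
=\Ent(\tilde u\mid W)+\sum_iI(u_i;y_i\mid\tilde u_i).
\end{align*}

For $i\notin\HH$, apply Lemma~\ref{lem:channel} with $\kappa=\rho$. For $i\in\HH$, the difference $u_i-\tilde u_i=a\,\eps_i^\top z/\omega$ is centered normal with variance at most $9\sigma^2\rho^2$. By \eqref{eq:subg}, the lemma then applies with $\kappa=\sigma\rho$. Now average over the first column, noting that $\E|\HH|\log D\leq\Psi_D(\rho,R')$. With \eqref{eq:mono}, this gives
\[ I(z;X,y)\leq d\log q+C\{\Psi_D(\rho,R)+\Psi_\infty(\sigma\rho,R)\}. \]
For small $c_0$ the right side is at most $D/100$, and Lemma~\ref{lem:fano} gives the bound $1/5$.

\emph{The test.} Given an LWE input $(\Gamma,U)$, choose $i$ uniformly from $\{1,\ldots,n\}$ and set $U_i=U$. Generate $U_1,\ldots,U_{i-1}$ from \eqref{eq:lwe} using this $\Gamma$, generate $U_{i+1},\ldots,U_n$ uniformly, and run the simulation. The differences in acceptance probability telescope over $i$. So the advantage is at least $n^{-1}(2/3-1/p-1/5)\geq1/(3n)$. \qed

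\subsection{Proof of Corollary~\ref{cor:rates}}

For (a), we always have $\Psi_p\leq n\rho^2e^{R^2/2}$. At the stated radius $\rho^2e^{R^2}\leq1$, so
\[ \Psi_p\geq\Psi_1\geq n\rho^2(\log2)\,\E\{e^{RG}1(G\leq R)\}=\tfrac12n\rho^2e^{R^2/2}\log2 . \]
Apply Theorems~\ref{thm:rate}, \ref{thm:lower} and~\ref{thm:convex}.

For (b), the same theorems apply once we show that, with universal constants and for all $K\in[1,\infty]$,
\begin{equation}
\label{eq:tail}
\Psi_K(e^{-Rg/2},R)\asymp n\bar\Phi(g)\min\{R/g,\log(1+K)\},\qquad 1\leq g\leq R/2 .
\end{equation}
Let $\phi$ be the normal density. The hazard $\phi(x)/\bar\Phi(x)$ lies between $x$ and $2x$ for $x\geq1$. Hence the event $G\geq g+1/g$ has probability at least $e^{-4}\bar\Phi(g)$, which gives the lower bound. For the upper bound, the event $G\leq g$ contributes at most $\E\{e^{R(G-g)}1(G\leq g)\}\leq\phi(g)/(R-g)\leq2\bar\Phi(g)$ per observation. On $G>g$ the integrand is at most $\min\{\log2+R(G-g),\log(1+K)\}$, and $\E(G-g\mid G>g)\leq1/g$.

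For (c), $G\geq1$ implies $\rho^2e^{RG}\geq p$, so $\Psi_p\geq\bar\Phi(1)\,n\log p$. Also $\rho^2D^3\leq p^{-1/2}\log^3p\to0$. \qed

\subsection{Proof of Corollary~\ref{cor:gap}}

Take $A\geq r$, so that Condition~\ref{cond:dim} holds. For large $s$, $\log(1+D)\leq2A^{-1}\log p$. Let $c_0$ be the constant in Theorem~\ref{thm:hard}. In each case we find $\rho'\leq1$ and $\sigma=p^{-O(1)}$ such that
\begin{equation}
\label{eq:goal}
\Psi_D(\rho',R)\leq c_0D/3,\qquad \Psi_\infty(\sigma\rho',R)\leq c_0D/3 .
\end{equation}
Then put $q=\lceil s^{1/2}/\sigma\rceil$ and $d=\lfloor cs\rfloor$, with $c\in(0,1)$ so small that $d\log q\leq c_0D/3$. Now $n$, $p$ and $q$ are polynomial in $d$, and $\sigma q\geq d^{1/2}$. So Theorem~\ref{thm:hard} and the LWE assumption exclude polynomial-time success at $\rho'$, and hence at every smaller radius.

For (a), given a constant $x>0$, define $g_x$ by $n\bar\Phi(g_x)=xs$, and put $\rho_x=e^{-Rg_x/2}$. Then $g_x^2\sim2(1-1/r)\log n$, so $B\log p\leq R/g_x\leq2B\log p$ for large $s$. By \eqref{eq:tail}, with universal constants,
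\[ \Psi_p(\rho_x,R)\geq cxD,\qquad \Psi_D(\rho_x,R)\leq CxD/A,\qquad \Psi_\infty(\rho_x,R)\leq CBxD . \]
For $x<x'$, the integral of the hazard over $[g_{x'},g_x]$ equals $\log(x'/x)$. The hazard bounds therefore give
\[ \tfrac14B\log(x'/x)\log p\leq\log(\rho_{x'}/\rho_x)\leq B\log(x'/x)\log p . \]
Choose $x_1$ so that \eqref{eq:enough} holds at $\rho=\rho_{x_1}$. This radius is smaller than every power of $1/p$, so $\rho^2D^3\to0$. Put $x_2=e^4x_1$ and $\rho'=\rho_{x_2}\geq p^B\rho$. Put $\sigma=\rho_{x_0}/\rho'$ for a small constant $x_0<x_2$, so that $\sigma=p^{-O(1)}$. Then \eqref{eq:goal} holds when $A$ is large and $x_0$ is small.

For (b), the large exposures alone give $\Psi_p(p^{-B},0)\geq C_0D$, and $p^{-2B}D^3\to0$. Put $\rho'^2=c_0D/(6n)$ and $\sigma=p^{-B-1}$. Then
\[ \Psi_D(\rho',0)\leq\lceil C_0s\rceil\log(1+D)+n\rho'^2,\qquad \Psi_\infty(\sigma\rho',0)\leq n\rho'^2, \]
which gives \eqref{eq:goal} for large $A$. Conversely, every exposure is at least one, so Theorem~\ref{thm:convex} shows that $\check\theta$ succeeds at a constant multiple of $(D/n)^{1/2}$.

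Finally, by Theorems~\ref{thm:rate} and~\ref{thm:select}, a sampler with the stated accuracy would be an estimator or selector that succeeds at $\rho\leq\rho'$. This has just been excluded. \qed

\begin{thebibliography}{99}
\small

\bibitem[Abramovich and Grinshtein(2016)]{AG16}
Abramovich, F. and Grinshtein, V. (2016). Model selection and minimax estimation in generalized linear models. \emph{IEEE Trans. Inform. Theory} 62, 3721--3730.

\bibitem[Alwen et~al.(2013)]{AKPW13}
Alwen, J., Krenn, S., Pietrzak, K. and Wichs, D. (2013). Learning with rounding, revisited. In \emph{CRYPTO 2013}.

\bibitem[Chardon et~al.(2026)]{CPZ26}
Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.

\bibitem[Gamarnik and Zadik(2022)]{GZ22}
Gamarnik, D. and Zadik, I. (2022). Sparse high-dimensional linear regression. Estimating squared error and a phase transition. \emph{Ann. Statist.} 50, 880--903.

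\bibitem[Goldwasser et~al.(2010)]{GKPV10}
Goldwasser, S., Kalai, Y., Peikert, C. and Vaikuntanathan, V. (2010). Robustness of the learning with errors assumption. In \emph{Innovations in Computer Science}.

\bibitem[Gupte et~al.(2022)]{GVV22}
Gupte, A., Vafa, N. and Vaikuntanathan, V. (2022). Continuous LWE is as hard as LWE \& applications to learning Gaussian mixtures. In \emph{FOCS 2022}.

\bibitem[Gupte et~al.(2024)]{GVV24}
Gupte, A., Vafa, N. and Vaikuntanathan, V. (2024). Sparse linear regression and lattice problems. arXiv:2402.14645.

\bibitem[Hsu and Mazumdar(2024)]{HM24}
Hsu, D. and Mazumdar, A. (2024). On the sample complexity of parameter estimation in logistic regression with normal design. In \emph{COLT 2024}.

\bibitem[Ivanoff et~al.(2016)]{IPR16}
Ivanoff, S., Picard, F. and Rivoirard, V. (2016). Adaptive Lasso and group-Lasso for functional Poisson regression. \emph{J. Mach. Learn. Res.} 17.

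\bibitem[Jeong and Ghosal(2021)]{JG21}
Jeong, S. and Ghosal, S. (2021). Posterior contraction in sparse generalized linear models. \emph{Biometrika} 108, 367--379.

\bibitem[Jia et~al.(2019)]{JXX19}
Jia, J., Xie, F. and Xu, L. (2019). Sparse Poisson regression with penalized weighted score function. \emph{Electron. J. Stat.} 13.

\bibitem[Jiang et~al.(2015)]{JRW15}
Jiang, X., Raskutti, G. and Willett, R. (2015). Minimax optimal rates for Poisson inverse problems with physical constraints. \emph{IEEE Trans. Inform. Theory} 61.

\bibitem[Ledoux and Talagrand(1991)]{LT91}
Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem[Lee et~al.(2025)]{LCM25}
Lee, J., Chae, M. and Martin, R. (2025). Advances in Bayesian model selection consistency for high-dimensional generalized linear models. arXiv:2408.04359.

\bibitem[Lerasle and Roche(2026)]{LR26}
Lerasle, M. and Roche, A. (2026). Finite sample behavior of the maximum likelihood estimator in the Poisson model under Gaussian design. arXiv:2609.34757.

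\bibitem[Li and Lu(2026)]{LL26}
Li, H. and Lu, X. (2026). Bernstein--von Mises theorem for sparse generalized linear models. arXiv:2605.27137.

\bibitem[Martin et~al.(2017)]{MMW17}
Martin, R., Mess, R. and Walker, S.~G. (2017). Empirical Bayes posterior concentration in sparse high-dimensional linear models. \emph{Bernoulli} 23, 1822--1847.

\bibitem[Matsumoto and Mazumdar(2025)]{MM25}
Matsumoto, N. and Mazumdar, A. (2025). Learning sparse generalized linear models with binary outcomes via iterative hard thresholding. arXiv:2502.18393.

\bibitem[Mendelson(2015)]{M15}
Mendelson, S. (2015). Learning without concentration. \emph{J. ACM} 62.

\bibitem[Micciancio and Regev(2007)]{MR07}
Micciancio, D. and Regev, O. (2007). Worst-case to average-case reductions based on Gaussian measures. \emph{SIAM J. Comput.} 37, 267--302.

\bibitem[Peikert et~al.(2017)]{PRS17}
Peikert, C., Regev, O. and Stephens-Davidowitz, N. (2017). Pseudorandomness of Ring-LWE for any ring and modulus. In \emph{STOC 2017}.

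\bibitem[Peikert and Waters(2008)]{PW08}
Peikert, C. and Waters, B. (2008). Lossy trapdoor functions and their applications. In \emph{STOC 2008}.

\bibitem[Regev(2009)]{R09}
Regev, O. (2009). On lattices, learning with errors, random linear codes, and cryptography. \emph{J. ACM} 56.

\bibitem[Scarlett and Cevher(2017)]{SC17}
Scarlett, J. and Cevher, V. (2017). Limits on support recovery with probabilistic models: an information-theoretic framework. \emph{IEEE Trans. Inform. Theory} 63.

\bibitem[Tang and Martin(2024)]{TM24}
Tang, Y. and Martin, R. (2024). Empirical Bayes inference in sparse high-dimensional generalized linear models. \emph{Electron. J. Stat.} 18. arXiv:2303.07854.

\bibitem[Wang et~al.(2010)]{WWR10}
Wang, W., Wainwright, M.~J. and Ramchandran, K. (2010). Information-theoretic limits on sparse signal recovery: dense versus sparse measurement matrices. \emph{IEEE Trans. Inform. Theory} 56.

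\bibitem[Zhang et~al.(2014)]{ZWJ14}
Zhang, Y., Wainwright, M.~J. and Jordan, M.~I. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. In \emph{COLT 2014}.

\end{thebibliography}

\end{document}
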